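# A short proof that convolution is jointly UEB continuous exactly for SIN groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pachl and Steprāns proved that convolution on $\mathrm{LUC}(G)^*$, or on the measure algebra of a topological group $G$, is jointly continuous in the UEB topology if and only if $G$ is a SIN group. We give a shorter proof. The main implication uses no pseudometrics and no Lipschitz or Hölder estimates. It rests on one observation: the union of a sequence of uniformly equicontinuous sets whose sup norms tend to zero is uniformly equicontinuous. The same argument works for maps between arbitrary uniform spaces.

## 1. Introduction

Let $G$ be a Hausdorff topological group with identity $e$. Scalars may be real or complex. For a function $f$ on $G$, write $\|f\|$ for its sup norm and put $f_x(y)=f(xy)$.

A set $F$ of functions on $G$ is **UEB** (uniformly equicontinuous and bounded) if
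$$
\sup_{f\in F}\|f\|<\infty
\qquad\text{and}\qquad
\sup_{f\in F}\|f_v-f\|\to0\quad\text{as }v\to e .
$$
Subsets, finite unions, sums and scalar multiples of UEB sets are UEB. The Banach space $\mathrm{LUC}(G)$ consists of the functions $f$ for which $\{f\}$ is UEB.

The **UEB topology** on $\mathrm{LUC}(G)^*$ is the topology of uniform convergence on UEB sets. A base of neighbourhoods of $0$ is given by the polars
$$
F^\circ=\{m:\ |m(f)|\le1\text{ for all }f\in F\},\qquad F\text{ UEB}.
$$
**Convolution** on $\mathrm{LUC}(G)^*$ is defined by
$$
(n\bullet f)(x)=n(f_x),\qquad (m\star n)(f)=m(n\bullet f).
$$
Point masses satisfy $\delta_x\star\delta_y=\delta_{xy}$. Let $\mathrm{Mol}(G)$ be their linear span and $\mathrm{M_t}(G)$ the space of finite Radon measures, so that $\mathrm{Mol}(G)\subseteq\mathrm{M_t}(G)\subseteq\mathrm{LUC}(G)^*$.

The group $G$ is **SIN** if for every neighbourhood $U$ of $e$ there is a neighbourhood $V$ of $e$ such that $xVx^{-1}\subseteq U$ for all $x\in G$.

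These are the usual definitions. In [PS] they are phrased in terms of pseudometrics, and Section 3 checks that the two phrasings agree.

**Theorem 1** (Pachl–Steprāns [PS, Theorem 3.2]). *The following are equivalent.*

- *(i) Convolution is jointly UEB continuous on $\mathrm{LUC}(G)^*$.*
- *(ii) Convolution is jointly UEB continuous on $\mathrm{M_t}(G)$.*
- *(iii) Convolution is jointly UEB continuous on $\mathrm{Mol}(G)$.*
- *(iv) $G$ is a SIN group.*

### Previous work

The main implication is (iv)⇒(i). Its difficulty is that UEB neighbourhoods are in general not norm bounded. Neufang, Pachl and Salmi [NPS] proved joint continuity on norm-bounded sets for every SIN group. For locally compact SIN groups they removed the boundedness restriction, using Cohen factorization and central approximate identities.

The only proof of the full theorem that I know is the one in [PS]. It obtains (iv)⇒(i) in three stages.

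1. A series construction dominates each bounded continuous right-invariant pseudometric by a continuous bi-invariant one. Hence the bounded-Lipschitz seminorms $\|\cdot\|_\Delta$ with $\Delta$ bi-invariant define the UEB topology (Lemma 2.2 and Corollary 2.3).
2. A case analysis gives a Hölder estimate for $f/\sqrt{\|f\|}$ when $f$ is Lipschitz (Lemma 2.4).
3. That estimate is used to prove $\|m\star n\|_\Delta\le\sqrt2\,\|m\|_{\sqrt\Delta}\,\|n\|_{2\sqrt\Delta}$ (Lemma 2.5).

### What is new

The contribution is a proof of (iv)⇒(i) directly from the definitions, with none of these three stages and no cited result. To make the functions $n\bullet f$, $f\in F$, uniformly equicontinuous, it suffices to impose countably many conditions $n\in B_k^\circ$. We choose the sets $B_k$ so that their sup norms tend to zero. Their union is then UEB, so all the conditions hold on a single neighbourhood of $0$.

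The argument uses so little of the group structure that it also proves a version for uniform spaces (Theorem 2), which I have not seen stated.

Several ingredients have precedents.

- Rescaling small differences of translates is an idea of [PS]. The factor $k$ below plays the role of their normalization, but we need no modulus of continuity for the rescaled functions.
- The fact that the left translates of a UEB set in a SIN group form a UEB set is in [NPS]. It is reproved here in one line.
- Proving joint continuity through a countable union of equicontinuous sets is a device from the theory of DF spaces [G] and their generalizations.
- Our proof of (iii)⇒(iv) is the point-mass test of [PS], arranged so that it does not need the formula for $\|\delta_x-\delta_y\|_\Delta$ quoted there.

## 2. Proof of Theorem 1

The implications (i)⇒(ii)⇒(iii) hold by restriction.

### (iv)⇒(i)

Substituting $z=xy$ in $f(xvy)-f(xy)$ and in $f(vxy)-f(xy)$ gives
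$$
\|(f_x)_v-f_x\|=\|f_{xvx^{-1}}-f\|,
\qquad
\|f_{vx}-f_x\|=\|f_v-f\|. \tag{1}
$$

Let $F$ be UEB. For each integer $k\ge1$ choose a neighbourhood $V_k$ of $e$ such that $\|f_v-f\|\le 1/k^2$ for all $f\in F$ and $v\in V_k$. Put
$$
B_0=\{f_x: f\in F,\ x\in G\},\qquad
B_k=\{k(f_{vx}-f_x): f\in F,\ x\in G,\ v\in V_k\}.
$$

**The set $B=\bigcup_{k\ge0}B_k$ is UEB.** By the SIN property and the first identity in (1), $B_0$ is UEB. Hence so is $B_k\subseteq k(B_0-B_0)$ for each $k\ge1$, and by the second identity its members have norm at most $1/k$. Thus, for every $N\ge1$, the set $B$ consists of the UEB set $B_0\cup\dots\cup B_N$ together with functions of norm at most $1/N$. So $B$ is bounded, and
$$
\limsup_{v\to e}\ \sup_{g\in B}\|g_v-g\|\le 2/N\qquad\text{for every }N.
$$

**The set $A=\{n\bullet f: n\in B^\circ,\ f\in F\}$ is UEB.** Indeed, $n\in B^\circ$ says exactly that, for all $f\in F$ and $x\in G$,
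$$
|(n\bullet f)(x)|\le1,\qquad
|(n\bullet f)(vx)-(n\bullet f)(x)|\le 1/k\quad(k\ge1,\ v\in V_k).
$$

For $m\in A^\circ$, $n\in B^\circ$ and $f\in F$ we have $|(m\star n)(f)|=|m(n\bullet f)|\le1$. That is,
$$
A^\circ\star B^\circ\subseteq F^\circ .
$$
So convolution is continuous at $(0,0)$ and, being bilinear, is continuous everywhere. ∎

For completeness, here is that last standard step. Given $m_0,n_0$, choose $0<t\le1$ with $tm_0\in A^\circ$ and $tn_0\in B^\circ$. For $m\in tA^\circ$ and $n\in tB^\circ$,
$$
(m_0+m)\star(n_0+n)-m_0\star n_0
=m\star n+(m/t)\star(tn_0)+(tm_0)\star(n/t)\in3F^\circ .
$$

### (iii)⇒(iv)

As in [PS], we use the classical Birkhoff–Kakutani construction [HR, §8], which is valid in every topological group:

> **(BK)** For every neighbourhood $U$ of $e$ there is a continuous right-invariant pseudometric $\Delta$ with $\{z:\Delta(z,e)<1\}\subseteq U$.

Given $U$, take such a $\Delta$ and put $h(z)=2\min(1,\Delta(z,e))$. Then $h\in\mathrm{LUC}(G)$, $h(e)=0$, and $h=2$ outside $U$. Right translation changes neither $\|h\|$ nor $\|h_v-h\|$, so the set $F$ of all right translates of $h$ is UEB.

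By (iii) there is a UEB set $B$ such that $m\star n\in F^\circ$ for all $m,n\in\mathrm{Mol}(G)\cap B^\circ$. Choose $c>0$, and then a neighbourhood $V$ of $e$, such that
$$
\|g\|\le c,\qquad |g(v)-g(e)|\le1/c\qquad(g\in B,\ v\in V).
$$
For $x\in G$ and $v\in V$, both $\delta_x/c$ and $c(\delta_v-\delta_e)$ lie in $B^\circ$. Their convolution $\delta_{xv}-\delta_x$ therefore lies in $F^\circ$. Evaluating it at the function $z\mapsto h(zx^{-1})$ gives $|h(xvx^{-1})|\le1$. Hence $xVx^{-1}\subseteq U$ for all $x\in G$. ∎

## 3. Agreement with the definitions in [PS]

This section only translates definitions. Note that a right-invariant pseudometric $\Delta$ is continuous exactly when $\Delta(v,e)\to0$ as $v\to e$.

**The UEB topology.** In [PS] this is the topology of uniform convergence on the sets
$$
\mathrm{BLip_b}(\Delta)=\{f:\ \|f\|\le1,\ |f(x)-f(y)|\le\Delta(x,y)\text{ for all }x,y\},
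$$
where $\Delta$ is a continuous right-invariant pseudometric. Each such set is UEB, because its members satisfy $\|f_v-f\|\le\Delta(v,e)$.

Conversely, let $F$ be a nonempty UEB set, bounded by $c>0$. Then $\Delta(x,y)=c^{-1}\sup_{f\in F}\|f_x-f_y\|$ is a continuous right-invariant pseudometric, and $F\subseteq c\,\mathrm{BLip_b}(\Delta)$. So the two topologies coincide.

**The SIN property.** In [PS] this means that the continuous bi-invariant pseudometrics induce the topology of $G$. Their balls about $e$ are invariant under conjugation, so this implies our definition. Only this direction is relevant to (iv)⇒(i).

Conversely, assume our definition and take $U$ and $\Delta$ as in (BK). The pseudometric
$$
\Theta(x,y)=\sup_{a\in G}\min\bigl(1,\Delta(ax,ay)\bigr)
$$
is bi-invariant, and $\{z:\Theta(z,e)<1\}\subseteq U$. It is continuous because $\Delta(av,a)=\Delta(ava^{-1},e)\to0$ uniformly in $a$ as $v\to e$.

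## 4. The same proof for uniform spaces

This section is not needed for Theorem 1. For a nonempty Hausdorff uniform space $X$, let $\mathrm{U_b}(X)$ be the space of bounded uniformly continuous functions. Its UEB subsets are the bounded uniformly equicontinuous ones. The UEB topology on $\mathrm{U_b}(X)^*$ and the subspace $\mathrm{Mol}(X)$ are defined as before.

**Theorem 2.** *Let $X,Y,Z$ be nonempty Hausdorff uniform spaces. Give $X\times Y$ the product uniformity, and let $\varphi\colon X\times Y\to Z$ be a map.*

*(a) If $\varphi$ is uniformly continuous, then*
$$
(m\star n)(f)=m\bigl(x\mapsto n(f(\varphi(x,\cdot)))\bigr)
$$
*defines a jointly UEB continuous bilinear map $\mathrm{U_b}(X)^*\times\mathrm{U_b}(Y)^*\to\mathrm{U_b}(Z)^*$.*

*(b) If the bilinear map $\mathrm{Mol}(X)\times\mathrm{Mol}(Y)\to\mathrm{Mol}(Z)$ determined by $\delta_x\star\delta_y=\delta_{\varphi(x,y)}$ is jointly UEB continuous, then $\varphi$ is uniformly continuous.*

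For comparison, Pachl [P, §3] treats direct products on the finer semiuniform product. He proves joint continuity at points whose first coordinate is a uniform measure, with the second variable confined to a norm-bounded set.

*Proof.* (a) Write $f_x=f(\varphi(x,\cdot))$ and $(n\bullet f)(x)=n(f_x)$. Let $F$ be UEB on $Z$. Then $\{f\circ\varphi:f\in F\}$ is UEB on $X\times Y$. So $B_0=\{f_x:f\in F,\ x\in X\}$ is UEB on $Y$, and there are entourages $E_k$ of $X$ such that
$$
\|f_x-f_{x'}\|\le1/k^2\qquad(f\in F,\ (x,x')\in E_k).
$$
Applied to $F=\{f\}$, this shows that $n\bullet f\in\mathrm{U_b}(X)$. Also $\|n\bullet f\|\le\|n\|\,\|f\|$, so $m\star n$ is well defined.

Each set $B_k=\{k(f_x-f_{x'}):f\in F,\ (x,x')\in E_k\}$, $k\ge1$, is UEB and bounded by $1/k$. As in Section 2, $B=\bigcup_{k\ge0}B_k$ is therefore UEB. The members of $A=\{n\bullet f:n\in B^\circ,\ f\in F\}$ are bounded by $1$ and vary by at most $1/k$ on pairs in $E_k$. So $A$ is UEB, and $A^\circ\star B^\circ\subseteq F^\circ$. Joint continuity follows by bilinearity.

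(b) Let $d$ be a bounded uniformly continuous pseudometric on $Z$. The set $F=\{d(\cdot,z):z\in Z\}$ is UEB. Choose UEB sets $A$ on $X$ and $B$ on $Y$ such that $m\star n\in F^\circ$ whenever $m\in\mathrm{Mol}(X)\cap A^\circ$ and $n\in\mathrm{Mol}(Y)\cap B^\circ$. Let $c>0$ bound both sets. Choose entourages $E$ of $X$ and $E'$ of $Y$ on whose pairs the members of $A$ and of $B$, respectively, vary by at most $1/c$.

For $(x,x')\in E$ and $(y,y')\in E'$, the products
$$
c(\delta_x-\delta_{x'})\star(\delta_y/c)
\qquad\text{and}\qquad
(\delta_{x'}/c)\star c(\delta_y-\delta_{y'})
$$
lie in $F^\circ$. Hence
$$
d(\varphi(x,y),\varphi(x',y'))\le d(\varphi(x,y),\varphi(x',y))+d(\varphi(x',y),\varphi(x',y'))\le2 .
$$
As $d$ varies, the sets $\{d\le2\}$ form a base of entourages of $Z$. So $\varphi$ is uniformly continuous. ∎
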